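\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\frkd}{\mathfrak d}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\frkm}{\mathfrak m}
\newcommand{\frkn}{\mathfrak n}
\newcommand{\frkR}{\mathfrak R}
\newcommand{\huaR}{\mathcal R}
\newcommand{\huaF}{\mathcal F}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rota-Baxter groups of weight zero]{Rota-Baxter groups of weight zero and integration of Rota-Baxter Lie algebras}
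\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of defining Rota-Baxter operators of weight zero on arbitrary groups, and develop their Lie theory. First we give, for every integer $\lambda$, a single group identity that involves no roots, limits or auxiliary groups, and show that it produces set-theoretical solutions of the Yang-Baxter equation. Then we prove that the tangent maps of its local solutions are exactly the Rota-Baxter operators of weight $\lambda$, and we integrate these operators formally by means of the Magnus expansion. A real weight can be described by group identities if and only if it is rational. In weight zero we also settle the global problem: an operator $R$ integrates to a smooth operator on the simply connected Lie group if and only if $\tr(\ad_v\circ R)=0$ for all $v$. Finally we pass from filtered groups to graded Rota-Baxter Lie rings of any integer weight.
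\end{abstract}

\keywords{Rota-Baxter group, weight zero, integration, Yang-Baxter equation, pre-Lie algebra, Magnus expansion}
\subjclass[2020]{17B38, 22E60, 16T25, 16T05}

\maketitle

\tableofcontents

\section{Introduction}

Rota-Baxter operators go back to Baxter's work in fluctuation theory \cite{Bax}. On a Lie algebra $\g$, a Rota-Baxter operator of weight $\lambda$ is a linear map $R:\g\to\g$ such that
\begin{equation}\label{eq:RB}
[Ru,Rv]=R\big([Ru,v]+[u,Rv]+\lambda[u,v]\big),\quad \forall u,v\in\g.
\end{equation}
Up to rescaling there are two cases. Weight $1$ corresponds to the modified Yang-Baxter equation and to factorization problems. Weight $0$ is the case of the integral operator, of the classical Yang-Baxter equation \cite{STS}, and of pre-Lie algebras \cite{Aguiar}.

For weight $1$ there is now an extensive theory at the group level. Guo, Lang and Sheng \cite{GLS} found the identity
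\begin{equation}\label{eq:GLS}
\frkR(x)\frkR(y)=\frkR\big(x\frkR(x)y\frkR(x)^{-1}\big),
\end{equation}
which makes sense for a map $\frkR$ from any group to itself and differentiates to \eqref{eq:RB} with $\lambda=1$. Local integration was obtained in \cite{JSZ}, the extension to universal enveloping algebras in \cite{Goncharov}, and solutions of the Yang-Baxter equation in \cite{BG}. Goncharov, Kolesnikov, Sheng and Tang \cite{GKST} integrated complete Rota-Baxter Lie algebras using the post-Lie Magnus expansion, recovered graded Rota-Baxter Lie rings from filtered groups, and drew attention to the global integration problem. The recent papers \cite{BGW,Jiang} also concern weight $1$.

For weight $0$ the starting point of such a theory has been missing. On the right hand side of \eqref{eq:GLS}, the product of $x$ and $\frkR(x)y\frkR(x)^{-1}$ would have to be replaced by their sum, and a group has no sum. One way around this is to take a second, abelian, group as the domain of the operator, which leads to relative Rota-Baxter operators and braces \cite{BGST,JSZ}. Another is due to Gao, Guo and Han \cite{GGH}, who discuss the problem of defining Rota-Baxter groups of weight zero and of other weights, and treat it with auxiliary maps and limits on topological groups. Both approaches add structure to the pair $(G,\frkR)$.

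In this paper we show that no additional structure is needed. Although the sum cannot be expressed in a group, its commutativity can. This leads to the identity
\begin{equation}\label{eq:zero}
\frkR(x)\,\frkR\big(\frkR(x)^{-1}y\,\frkR(x)\big)=\frkR(y)\,\frkR\big(\frkR(y)^{-1}x\,\frkR(y)\big),
\end{equation}
and to a similar identity for every integer weight (Definition \ref{defi:main}). An operator that also satisfies the one-variable identity \eqref{eq:norm} is called normalized. Our main results are the following.
\begin{enumerate}[(a)]
\item For every integer $\lambda$, Rota-Baxter operators of weight $\lambda$ on $\g$ correspond bijectively to normalized operators on $U(\g)$ (Theorem \ref{thm:Hopf}). If $\g$ is the Lie algebra of a Lie group $G$, they also correspond bijectively to germs of smooth normalized operators on $G$ (Theorem \ref{thm:local}).
\item A real weight $\lambda$ can be described by identities of groups with an operator if and only if $\lambda\in\mathbb Q$ (Theorem \ref{thm:rational}).
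\item A Rota-Baxter operator $R$ of weight zero on a finite-dimensional real Lie algebra is the tangent map of a globally defined smooth solution of \eqref{eq:zero} if and only if $\tr(\ad_v\circ R)=0$ for all $v$ (Theorem \ref{thm:global}).
\end{enumerate}
The two constructions of \cite{GKST} extend to all integer weights, as shown in the diagram below, where $\Omega$ is the Magnus expansion.
\[
\xymatrix@C=2.2cm{
\txt{complete RB Lie algebra\\ $(\g,R)$}\ar[r]^-{\frkR=R\circ\Omega} &
\txt{filtered RB group\\ $(\g,*,\frkR)$}\ar[r]^-{\gr} &
\txt{RB Lie ring\\ $(\gr\,\g,\gr R)$}}
\]
For $\lambda=1$ our identities are weaker than \eqref{eq:GLS} on abstract groups, but by (a) they give the same local and formal objects. For $\lambda\neq0$ we show that global integrability is equivalent to the integrability of $\lambda^{-1}R$ in the sense of \cite{GLS}. We give no algebraic test in that case.

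Several ingredients come from earlier work. If the elements $\frkR(x)$ are replaced by the inner automorphisms they induce, then \eqref{eq:zero} becomes Rump's cycle set axiom \cite{Rump}, in the form used by Ced\'o, Jespers and del R\'io \cite{CJR}. The change of variables in Theorem \ref{thm:YBE} is the one of \cite{ESS,LYZ,Soloviev}. The pre-Lie Magnus expansion is from \cite{AG,EM}. The trace condition is the criterion of Helmstetter and Segal \cite{Helmstetter,Segal} for pre-Lie algebras, and the invariant cutoff of the logarithm was used by Bordemann and Wagemann \cite{BW} to integrate Leibniz algebras.

Section \ref{sec:pre} collects the background. Section \ref{sec:def} contains the definition and its relation with the Yang-Baxter equation. Formal integration is treated in Section \ref{sec:formal}, local and global integration in Section \ref{sec:global}, and graded Lie rings in Section \ref{sec:graded}.

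The ground field $\bk$ has characteristic zero, and $\lambda$ is an integer unless we say otherwise.

\section{Preliminaries: Rota-Baxter Lie algebras and relative Rota-Baxter operators}\label{sec:pre}

This section fixes the notation and states the known results that will be used.

For a Lie algebra $\g$, let $\g_\lambda$ be the same vector space with the bracket $\lambda[\cdot,\cdot]$. The adjoint action of $\g$ on $\g_\lambda$ gives the semidirect product $\frkd=\g_\lambda\rtimes\g$, with
\[
[(u,a),(v,b)]=\big(\lambda[u,v]+[a,v]+[u,b],\,[a,b]\big).
\]
Identity \eqref{eq:RB} says precisely that the graph
\begin{equation}\label{eq:graph}
\frkk=\{(u,Ru)\mid u\in\g\}
\end{equation}
is a subalgebra of $\frkd$.

\begin{defi}\cite{JSZ}
Let a group $G$ act on a group $N$ by automorphisms $a\mapsto{}^{g}a$. A map $T:N\to G$ is a {\bf relative Rota-Baxter operator} if
\begin{equation}\label{eq:rel}
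T(a)T(b)=T\big(a\cdot{}^{T(a)}b\big),\quad\forall a,b\in N.
\end{equation}
\end{defi}

Taking $a=b=1$ gives $T(1)=1$.

\begin{pro}\label{pro:graph}
Let $(\delta,\rho):K\to N\rtimes G$ be a group homomorphism whose first component $\delta$ is bijective. Then $T=\rho\circ\delta^{-1}$ is a relative Rota-Baxter operator.
\end{pro}

\begin{proof}
This follows from $\delta(kl)=\delta(k)\cdot{}^{\rho(k)}\delta(l)$ and $\rho(kl)=\rho(k)\rho(l)$.
\end{proof}

A {\bf complete Lie algebra} is a Lie algebra with a filtration $\g=\huaF_1\g\supset\huaF_2\g\supset\cdots$ such that $[\huaF_m\g,\huaF_n\g]\subset\huaF_{m+n}\g$ and the natural map $\g\to\varprojlim\g/\huaF_n\g$ is bijective. The Baker-Campbell-Hausdorff series
\[
x*y=x+y+\tfrac12[x,y]+\tfrac1{12}\big([x,[x,y]]+[y,[y,x]]\big)+\cdots
\]
makes it a group, functorially in $\g$ \cite{GKST,Quillen}. In this group $x^n=nx$ for $n\in\mathbb Z$, and $x*y*x^{-1}=e^{\ad x}y$. A {\bf complete Rota-Baxter Lie algebra of weight $\lambda$} is a complete Lie algebra with an operator $R$ that satisfies \eqref{eq:RB} and preserves every $\huaF_n\g$.

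If $R$ has weight zero, then $u\rhd v=[Ru,v]$ is a pre-Lie product, that is, $(u\rhd v)\rhd w-u\rhd(v\rhd w)$ is symmetric in $u$ and $v$. The next two theorems are needed only for global integration.

\begin{thm}\label{thm:Segal}{\rm\cite{Helmstetter,Segal}}
Let $(A,\rhd)$ be a finite-dimensional real pre-Lie algebra, and put $r_v(u)=u\rhd v$. Then $\id+r_v$ is invertible for all $v\in A$ if and only if $\tr r_v=0$ for all $v\in A$.
\end{thm}

\begin{thm}\label{thm:exp}{\rm\cite[Section 2.14]{Varadarajan}}
Let $G$ be a connected and simply connected real Lie group with Lie algebra $\g$. Let $\mathcal U\subset\g$ be the open set of all $v$ such that every eigenvalue $\mu$ of $\ad_v$ satisfies $|\mathrm{Im}\,\mu|<\pi$. Then $\exp$ is a diffeomorphism from $\mathcal U$ onto an open subset of $G$.
\end{thm}

\section{Rota-Baxter groups of integer weight and the Yang-Baxter equation}\label{sec:def}

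In this section we give the main definition and a general way to construct examples. Then we relate the definition to set-theoretical solutions of the Yang-Baxter equation.

For a group $G$ and a map $\frkR:G\to G$, write
\[
\frkR(x;y)=\frkR(x)\,\frkR\big(\frkR(x)^{-1}y\,\frkR(x)\big).
\]

\begin{defi}\label{defi:main}
A {\bf Rota-Baxter operator of weight $\lambda$} on $G$ is a map $\frkR:G\to G$ such that $\frkR(1)=1$ and
\begin{equation}\label{eq:main}
\frkR(x;y)=\frkR(x^\lambda yx^{-\lambda};x),\quad\forall x,y\in G.
\end{equation}
The pair $(G,\frkR)$ is then a {\bf Rota-Baxter group of weight $\lambda$}. The operator is {\bf normalized} if in addition
\begin{equation}\label{eq:norm}
\frkR(x;x)=\frkR(x^2),\quad\forall x\in G.
\end{equation}
\end{defi}

For $\lambda=0$, identity \eqref{eq:main} is \eqref{eq:zero}. On an abelian group \eqref{eq:main} imposes no condition, just as \eqref{eq:RB} imposes none on an abelian Lie algebra. The linearity of $R$ will come from smoothness, or from compatibility with a filtration.

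\begin{ex}\label{ex:GLS}
Identity \eqref{eq:GLS} reads $\frkR(x;y)=\frkR(xy)$. Since $xy=(xyx^{-1})x$, its solutions are normalized operators of weight $1$. In the same way, the operators of weight $-1$ in \cite{GLS}, which satisfy $\frkR(x;y)=\frkR(yx)$, are normalized operators of weight $-1$.
\end{ex}

\begin{pro}\label{pro:key}
Let $T:N\to G$ be a relative Rota-Baxter operator. Let $\varphi:G\to N$ be a map such that $\varphi(1)=1$ and
\begin{equation}\label{eq:phi}
\varphi(gxg^{-1})={}^g\varphi(x),\qquad \varphi(x)\varphi(y)=\varphi(x^\lambda yx^{-\lambda})\varphi(x)
\end{equation}
for all $g,x,y\in G$. Then $\frkR=T\circ\varphi$ is a Rota-Baxter operator of weight $\lambda$ on $G$. It is normalized if $\varphi(x^2)=\varphi(x)^2$ for all $x$.
\end{pro}

\begin{proof}
By the first condition in \eqref{eq:phi} and by \eqref{eq:rel},
\[
\frkR(x;y)=T(\varphi(x))\,T\big({}^{\frkR(x)^{-1}}\varphi(y)\big)=T\big(\varphi(x)\varphi(y)\big).
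\]
Both claims follow.
\end{proof}

If $\lambda=0$ and $N$ is abelian, the second condition in \eqref{eq:phi} holds automatically.

\begin{ex}
Let $G$ be the group of continuous maps $[0,1]\to GL_n(\mathbb R)$. It acts by conjugation on the additive group $N$ of continuous maps $[0,1]\to\mathfrak{gl}_n(\mathbb R)$. Let $T(a)$ be the solution of $b'=ab$, $b(0)=1$. The Leibniz rule gives \eqref{eq:rel}. With $\varphi(x)=x-1$ we obtain the operator of weight zero
\[
\frkR(x)(t)=1+\sum_{k\geq1}\int_{t>t_1>\cdots>t_k>0}(x(t_1)-1)\cdots(x(t_k)-1)\,dt_1\cdots dt_k.
\]
Its linearization at $x=1$ is the integral operator.
\end{ex}

\begin{ex}
Let $A$ be a nilpotent associative ring, of any characteristic, with an additive map $P$ such that $P(a)P(c)=P(P(a)c+aP(c))$. For $a\in A$ let $T(a)$ be the unique solution $b\in1+A$ of $b=1+P(ab)$. If $b=T(a)$ and $d=T(c)$, then
\[
bd=1+P(abd+bcd)=1+P\big((a+bcb^{-1})bd\big).
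\]
So $T$ satisfies \eqref{eq:rel}, and $\frkR(x)=T(x-1)$ is an operator of weight zero on the group $1+A$.
\end{ex}

A map $r:X^2\to X^2$ is a {\bf solution} of the Yang-Baxter equation if $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ on $X^3$. Write $\sigma_x(y)$ for the first component of $r(x,y)$. The solution is {\bf left non-degenerate} if all $\sigma_x$ are bijective, and {\bf involutive} if $r^2=\id$.

\begin{thm}\label{thm:YBE}
Let $\frkR:G\to G$ be a map with $\frkR(1)=1$. Define $r(x,y)=(u,v)$ by
\[
u=x^\lambda\frkR(x)\,y\,\frkR(x)^{-1}x^{-\lambda},\qquad v=\frkR(u)^{-1}x\,\frkR(u).
\]
If $\frkR$ is a Rota-Baxter operator of weight $\lambda$, then $r$ is a bijective left non-degenerate solution, which is involutive when $\lambda=0$. Conversely, if $r$ is a solution and $G$ has trivial center, then $\frkR$ is a Rota-Baxter operator of weight $\lambda$.
\end{thm}

\begin{proof}
Write ${}^gy=gyg^{-1}$ and $y'={}^{\frkR(x)}y$. Then $\frkR(x;y')=\frkR(x)\frkR(y)$, $u=x^\lambda y'x^{-\lambda}$ and $\frkR(u;x)=\frkR(u)\frkR(v)$. Hence \eqref{eq:main} is equivalent to
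\begin{equation}\label{eq:refactor}
\frkR(x)\frkR(y)=\frkR(u)\frkR(v),\quad\forall x,y\in G.
\end{equation}
The bijection $s(a,b)=(a^\lambda ba^{-\lambda},a)$ commutes with simultaneous conjugation. It is a solution, because the operation $(a,b)\mapsto a^\lambda ba^{-\lambda}$ is self-distributive. Consider the bijections
\[
J_2(x,y)=(x,{}^{\frkR(x)}y),\qquad J_3(x,y,z)=(x,{}^{\frkR(x)}y,{}^{\frkR(x)\frkR(y)}z).
\]
We have $J_2r=sJ_2$, and therefore $J_3r_{23}=s_{23}J_3$. If \eqref{eq:refactor} holds, then also $J_3r_{12}=s_{12}J_3$. Thus $r$ is a bijective solution, and $r^2=\id$ for $\lambda=0$. The map $\sigma_x$ is conjugation by $x^\lambda\frkR(x)$, so it is bijective.

Conversely, the first component of the Yang-Baxter equation is $\sigma_x\sigma_y=\sigma_u\sigma_v$. The two sides are the conjugations by $x^\lambda y'^\lambda\frkR(x)\frkR(y)$ and by $u^\lambda x^\lambda\frkR(u)\frkR(v)$. Since $x^\lambda y'^\lambda=u^\lambda x^\lambda$ and the center is trivial, \eqref{eq:refactor} follows.
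\end{proof}

\begin{cor}
If $(G,\frkR)$ is a finite Rota-Baxter group of weight zero, then $\frkR(G)$ generates a solvable subgroup.
\end{cor}

\begin{proof}
A finite involutive left non-degenerate solution is non-degenerate \cite{Rump}, so the group generated by the maps $\sigma_x$ is solvable \cite[Theorem 2.15]{ESS}. The subgroup generated by $\frkR(G)$ is a central extension of this group.
\end{proof}

\begin{pro}
Every involutive left non-degenerate solution $(X,r)$ embeds in the solution attached to a Rota-Baxter group of weight zero. The group can be chosen finite if $X$ is finite.
\end{pro}

\begin{proof}
Involutivity gives $r(x,\sigma_x^{-1}y)=(y,\sigma_y^{-1}x)$. Hence $\sigma_x\sigma_{\sigma_x^{-1}y}=\sigma_y\sigma_{\sigma_y^{-1}x}$. Let $\Pi$ be the group generated by the $\sigma_x$, let $V$ be the $\mathbb F_2$-vector space with basis $X$, and put $G=V\rtimes\Pi$. Define $\frkR(x)=\sigma_x$ for $x\in X$, and $\frkR(g)=1$ for $g\notin X$. Then \eqref{eq:zero} holds for $x,y\in X$. The complement of $X$ is stable under conjugation by $\Pi$. So if $x\notin X$, both sides of \eqref{eq:zero} equal $\frkR(y)$, and the case $y\notin X$ is symmetric. The solution of Theorem \ref{thm:YBE} restricts to $r$ on $X^2$.
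\end{proof}

\section{Formal integration of Rota-Baxter Lie algebras of integer weight}\label{sec:formal}

In this section we first integrate complete Rota-Baxter Lie algebras. We then deduce a statement about universal enveloping algebras that needs no filtration.

Let $(\g,\huaF_\bullet\g,R)$ be a complete Rota-Baxter Lie algebra of weight $\lambda$. Then $\g_\lambda$, $\frkd$ and $\frkk$ are complete Lie algebras. Put $G=(\g,*)$ and $N=(\g_\lambda,*)$. The projection $\frkd\to\g$ is split, so $(\frkd,*)=N\rtimes G$, where $x\in G$ acts on $N$ by $e^{\ad x}$. The components of $(u,Ru)\in\frkk$ in this decomposition are
\[
\delta(u)=(u,Ru)*(0,-Ru)\in N,\qquad \rho(u)=Ru\in G.
\]
In terms of the bracket of $\g$,
\begin{equation}\label{eq:delta}
\delta(u)=u+\frac12[Ru,u]+\frac16[Ru,[Ru,u]]+\frac\lambda{12}[u,[Ru,u]]+\cdots.
\end{equation}

\begin{pro}\label{pro:Omega}
The map $\delta:\g\to\g$ is bijective. Its inverse $\Omega$ satisfies
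\begin{equation}\label{eq:cong}
x-x'\in\huaF_n\g\quad\Longrightarrow\quad\Omega(x)-\Omega(x')\in x-x'+\huaF_{n+1}\g.
\end{equation}
Moreover $\Omega=\sum_{n\geq1}\Omega_n$, where $\Omega_n(x)$ is an expression of degree $n$ in $x$ that is built from the bracket and $R$ and depends only on $n$ and $\lambda$.
\end{pro}

\begin{proof}
The difference $\delta(u)-u$ is a series of brackets of length at least two in $u$ and $Ru$. So $u-u'\in\huaF_n\g$ implies $\delta(u)-\delta(u')\in u-u'+\huaF_{n+1}\g$. Hence for each $x$ the map $u\mapsto x+u-\delta(u)$ is a contraction, and it has a unique fixed point $\Omega(x)$. Iterating this map gives the series. Applying the congruence for $\delta$ successively in degrees $1,\dots,n$ to $u=\Omega(x)$ and $u'=\Omega(x')$ gives \eqref{eq:cong}.
\end{proof}

We call $\Omega$ the {\bf Magnus expansion} of $R$. Inverting \eqref{eq:delta}, we find
\[
\Omega(x)=x-\frac12[Rx,x]+\frac14[R[Rx,x],x]+\frac1{12}[Rx,[Rx,x]]+\frac\lambda{12}[[Rx,x],x]+\cdots.
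\]
For $\lambda=1$ this is the post-Lie Magnus expansion used in \cite{GKST}. For $\lambda=0$ we have $\delta(u)=\sum_{n\geq0}(\ad_{Ru})^nu/(n+1)!$, so $\Omega$ is the pre-Lie Magnus expansion \cite{AG,EM}.

\begin{thm}\label{thm:formal}
Let $(\g,\huaF_\bullet\g,R)$ be a complete Rota-Baxter Lie algebra of weight $\lambda$. Then $\frkR=R\circ\Omega$ is a normalized Rota-Baxter operator of weight $\lambda$ on the group $(\g,*)$.
\end{thm}

\begin{proof}
By Proposition \ref{pro:graph}, applied to the subgroup $(\frkk,*)$ of $N\rtimes G$, the map $R\circ\Omega:N\to G$ is a relative Rota-Baxter operator. Let $\varphi:G\to N$ be the identity map of the set $\g$. It is equivariant, and $\varphi(x^2)=2x=\varphi(x)^2$. Conjugation by $x$ in $N$ is $e^{\lambda\ad x}$, which is also conjugation by $x^\lambda$ in $G$. So \eqref{eq:phi} holds, and Proposition \ref{pro:key} applies.
\end{proof}

\begin{ex}
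Let $\g$ be the Heisenberg Lie algebra, with $[e_1,e_2]=e_3$ and $e_3$ central. The map $Re_1=e_1$, $Re_2=e_2$, $Re_3=\frac12e_3$ is a Rota-Baxter operator of weight zero. Since $[Rx,x]=0$, we have $\frkR=R$. One can check \eqref{eq:zero} directly:
\[
\frkR(x;y)=Rx*R(y-[x,y])=Rx+Ry-\tfrac12[x,y]+\tfrac12[x,y]=R(x+y).
\]
\end{ex}

Let $H$ be a cocommutative Hopf algebra. For a cocommutative coalgebra $C$, the coalgebra maps $C\to H$ form a group $H(C)$ under convolution.

\begin{defi}
A coalgebra map $\huaR:H\to H$ is a {\bf (normalized) Rota-Baxter operator of weight $\lambda$} if $f\mapsto\huaR\circ f$ is such an operator on every group $H(C)$.
\end{defi}

It is enough to require $\huaR(1)=1$ and to test the identities on $x=\id\otimes\epsilon$ and $y=\epsilon\otimes\id$ in $H(H\otimes H)$, since every pair of elements of $H(C)$ factors through this pair. In weight zero, \eqref{eq:main} becomes
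\[
\huaR(h_{(1)})\,\huaR\big(S(\huaR(h_{(2)}))\,k\,\huaR(h_{(3)})\big)=\huaR(k_{(1)})\,\huaR\big(S(\huaR(k_{(2)}))\,h\,\huaR(k_{(3)})\big),\quad\forall h,k\in H.
\]

\begin{thm}\label{thm:Hopf}
Let $\g$ be any Lie algebra over $\bk$. Restriction to $\g$ is a bijection from the normalized Rota-Baxter operators of weight $\lambda$ on $U(\g)$ to the Rota-Baxter operators of weight $\lambda$ on $\g$.
\end{thm}

\begin{proof}
Put $H=U(\g)$. Let $A=\bk\oplus\frkm$ range over the commutative algebras in which $\frkm$ is a finite-dimensional nilpotent ideal. The group $H(A^*)$ is $\exp(\frkm\otimes\g)\subset A\otimes H$. Symmetrization identifies $H$ with the cofree connected cocommutative coalgebra on $\g$ \cite[Appendix B]{Quillen}. So coalgebra maps $\huaR:H\to H$ correspond bijectively to sequences of symmetric multilinear maps $\beta_n:\g^n\to\g$, $n\geq1$, through
\[
\huaR(\exp v)=\exp\beta(v),\qquad\beta(v)=\sum_{n\geq1}\beta_n(v,\dots,v),\qquad v\in\frkm\otimes\g.
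\]
Here $\beta_1=\huaR|_\g$. The coefficients of the elements $\exp(\sum s_iu_i)\otimes\exp(\sum t_jv_j)$, where $u_i,v_j\in\g$ and $s_i^2=t_j^2=0$, span $H\otimes H$. Hence $\huaR$ is a (normalized) Rota-Baxter operator if and only if it induces one on every group $\exp(\frkm\otimes\g)$.

Suppose that $\huaR$ is a Rota-Baxter operator, and put $R=\beta_1$. Take $A=\bk[s,t]/(s^2,t^2)$, $x=\exp(su)$ and $y=\exp(tv)$. Then $x^\lambda yx^{-\lambda}=\exp(tv+\lambda st[u,v])$, and
\begin{align}
\log\huaR(x;y)&=sRu+tRv+st\big(\tfrac12[Ru,Rv]-R[Ru,v]\big),\label{eq:left}\\
\log\huaR(x^\lambda yx^{-\lambda};x)&=sRu+tRv+st\big(\tfrac12[Rv,Ru]-R[Rv,u]+\lambda R[u,v]\big).\label{eq:right}
\end{align}
The equality of these two expressions is \eqref{eq:RB}.

Conversely, let $R$ satisfy \eqref{eq:RB}. With the filtration $\frkm^n\otimes\g$, the pair $(\frkm\otimes\g,\id\otimes R)$ is a complete Rota-Baxter Lie algebra. By Theorem \ref{thm:formal}, the polarizations $\beta_n$ of the maps $R\circ\Omega_n$ define a normalized operator on $H$ that extends $R$.

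Finally, \eqref{eq:norm} reads
\begin{equation}\label{eq:double}
\beta(2v)=\beta(v)*\beta\big(e^{-\ad\beta(v)}v\big).
\end{equation}
Its component of degree $n$ expresses $(2^n-2)\beta_n(v,\dots,v)$ through $\beta_1,\dots,\beta_{n-1}$. So a normalized operator is determined by $\beta_1$.
\end{proof}

By Example \ref{ex:GLS} and uniqueness, the extension of $R$ for $\lambda=1$ is the one constructed in \cite{Goncharov}.

\section{Local and global integration}\label{sec:global}

In this section all Lie algebras are real and finite-dimensional. We establish the local Lie correspondence and determine which weights can be described by group identities. After that we prove the global integration theorem.

Let $G$ be a connected Lie group with Lie algebra $\g$, and let $R$ be a Rota-Baxter operator of weight $\lambda$ on $\g$. Let $N$ and $K$ be the connected and simply connected Lie groups with Lie algebras $\g_\lambda$ and $\frkk$. An element $g\in G$ acts on $N$ by the automorphism with tangent map $\Ad_g$. The Lie group $D=N\rtimes G$ has Lie algebra $\frkd$, and the inclusion $\frkk\subset\frkd$ integrates to a homomorphism
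\[
j=(\delta,\rho):K\to D.
\]
Identifying $\frkk$ with $\g$ by \eqref{eq:graph}, we have $d\delta_1=\id$ and $d\rho_1=R$.

By a {\bf germ} on $G$ we mean the germ at $1$ of a smooth map $\frkR$ with values in $G$ and $\frkR(1)=1$. A germ satisfies an identity if the identity holds for all arguments close enough to $1$.

\begin{thm}\label{thm:local}
The tangent map of any germ satisfying \eqref{eq:main} is a Rota-Baxter operator of weight $\lambda$. Conversely, every Rota-Baxter operator $R$ of weight $\lambda$ on $\g$ is the tangent map of a unique germ satisfying \eqref{eq:main} and \eqref{eq:norm}. This germ is analytic.
\end{thm}

\begin{proof}
Formulas \eqref{eq:left} and \eqref{eq:right} hold for the Taylor expansions of a germ modulo $s^2$ and $t^2$. This proves the first claim.

Given $R$, the map $\delta$ is invertible near $1$, and $T=\rho\circ\delta^{-1}$ satisfies \eqref{eq:rel} near $1$. As in the proof of Theorem \ref{thm:formal}, the map $\varphi=\exp_N\circ\log$ satisfies \eqref{eq:phi} and $\varphi(x^2)=\varphi(x)^2$ near $1$. The computation in Proposition \ref{pro:key} shows that the analytic germ $T\circ\varphi$ satisfies both identities. Its tangent map is $R$.

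For uniqueness, let $\beta$ and $\tilde\beta$ be two such germs, written in exponential coordinates. Both satisfy \eqref{eq:double}. Fix a norm on $\g$. Since the tangent maps agree,
\[
M(\varepsilon)=\sup_{0<|v|\leq\varepsilon}\frac{|\beta(v)-\tilde\beta(v)|}{|v|^2}
\]
is finite for small $\varepsilon$. Let $|v|\leq\varepsilon$, $w=e^{-\ad\beta(v)}v$ and $\tilde w=e^{-\ad\tilde\beta(v)}v$. Then
\[
|w|\leq(1+O(\varepsilon))|v|,\qquad |\tilde\beta(w)-\tilde\beta(\tilde w)|\leq O(\varepsilon)|\beta(v)-\tilde\beta(v)|.
\]
On a ball of radius $O(\varepsilon)$ about $0$, the product $*$ has Lipschitz constant $1+O(\varepsilon)$ in each argument. So \eqref{eq:double} gives
\[
|\beta(2v)-\tilde\beta(2v)|\leq(2+O(\varepsilon))M(2\varepsilon)|v|^2.
\]
Hence $M(2\varepsilon)\leq(\frac12+O(\varepsilon))M(2\varepsilon)$, and $M(2\varepsilon)=0$ for small $\varepsilon$.
\end{proof}

For $\lambda=1$ the map $\varphi$ above is a local homomorphism, so the germ satisfies \eqref{eq:GLS}. Thus normalized germs of weight $1$ are exactly the local Rota-Baxter operators of \cite{JSZ}.

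\begin{rmk}
An identity of the same shape as \eqref{eq:GLS} cannot produce weight zero. Suppose that a germ with tangent map $R\neq0$ satisfies $\frkR(x;y)=\frkR(w(x,y))$ for a group word $w$. The linear terms show that both exponent sums of $w$ equal $1$. So, modulo $s^2$ and $t^2$, we have $\log w(\exp su,\exp tv)=su+tv+(k+\frac12)st[u,v]$ with $k\in\mathbb Z$. Now compare with \eqref{eq:left} and antisymmetrize in $u$ and $v$. The quadratic Taylor coefficient of $\frkR$ drops out, and we obtain \eqref{eq:RB} with the odd weight $2k+1$.
\end{rmk}

An {\bf operated group identity} is an equality of two expressions built from variables, $1$, multiplication, inversion and the symbol $\frkR$. For $\lambda\in\mathbb R$, we say that a set $\Sigma$ of such identities {\bf describes weight $\lambda$} if, on every Lie group, the tangent maps of the germs satisfying $\Sigma$ are exactly the Rota-Baxter operators of weight $\lambda$.

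\begin{thm}\label{thm:rational}
A real weight $\lambda$ is described by a set of operated group identities if and only if $\lambda$ is rational. In that case one identity suffices.
\end{thm}

\begin{proof}
Let $\lambda=p/q$ with $p,q\in\mathbb Z$ and $q>0$. An operator $R$ has weight $\lambda$ if and only if $qR$ has weight $p$, and $x\mapsto x^q$ is a local diffeomorphism at $1$. By Theorem \ref{thm:local}, the identity \eqref{eq:main} of weight $p$ for the map $x\mapsto\frkR(x^q)$ describes weight $\lambda$.

Now suppose that $\Sigma$ describes an irrational weight $\lambda$. The operator $-\lambda\,\id$ on $\mathfrak{sl}_2(\mathbb R)$ has weight $\lambda$. So $SL_2(\mathbb R)$ carries a germ satisfying $\Sigma$ whose expansion in exponential coordinates is $-\lambda v+Q(v)+\cdots$, with $Q$ quadratic. Consider the nonabelian nilpotent Lie algebra $\frkn=\mathfrak{sl}_2(\mathbb C)\otimes t\mathbb C[t]/(t^3)$ and the polynomial map
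\[
\frkR'(tu+t^2v)=-\lambda tu+t^2\big(Q(u)-\lambda v\big).
\]
The real points of the group $(\frkn,*)$ are the $2$-jets of curves through $1$ in $SL_2(\mathbb R)$, and on them $\frkR'$ is induced by the germ. Hence $\Sigma$ holds on the real points. Each identity is a polynomial condition, so $\Sigma$ holds on all of $\frkn$.

Choose a field automorphism $\tau$ of $\mathbb C$ with $\mu=\tau(\lambda)\neq\lambda$. Acting on matrix entries, $\tau$ is an automorphism of the abstract group $(\frkn,*)$. So $\tau\frkR'\tau^{-1}$ satisfies $\Sigma$. This map is again polynomial, hence smooth on the real Lie group $(\frkn,*)$, and its tangent map is $-\mu\,\id$. For this operator, \eqref{eq:RB} gives $\mu(\mu-\lambda)=0$, a contradiction.
\end{proof}

We return to integer weights. The group $D$ acts on $N$ by $(a,g)\cdot b=a\cdot{}^gb$. We call $R$ {\bf transitive} if the resulting action of $K$ on $N$ is transitive. This action depends only on $(\g,R)$ and $\lambda$, and not on the choice of $G$. We can now state the global integration theorem.

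\begin{thm}\label{thm:global}
Let $R$ be a Rota-Baxter operator of integer weight $\lambda$ on a finite-dimensional real Lie algebra $\g$. The following conditions are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $R$ is the tangent map of a smooth Rota-Baxter operator of weight $\lambda$ on the connected and simply connected Lie group with Lie algebra $\g$.
\item $R$ is the tangent map of a smooth Rota-Baxter operator of weight $\lambda$ on some Lie group with Lie algebra $\g$.
\item $R$ is transitive.
\end{enumerate}
If $\lambda=0$, they are also equivalent to
\begin{enumerate}[{\rm(i)},resume]
\item $\tr(\ad_v\circ R)=0$ for all $v\in\g$.
\end{enumerate}
\end{thm}

The proof rests on two propositions. In the first one, $\frkR$ is not assumed to be normalized, so it need not agree near $1$ with the germ of Theorem \ref{thm:local}.

\begin{pro}\label{pro:necessary}
Let $\frkR$ be a smooth Rota-Baxter operator of weight $\lambda$ on a connected Lie group $G$. Then its tangent map $R$ is transitive.
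\end{pro}

\begin{proof}
We regard $G$ and $N$ as subgroups of $D$, and write translations of tangent vectors as products.

\emph{Step 1: $j(K)\frkR(G)\subset\frkR(G)j(K)$.} For $w\in\g$ let $c_w(y)=wy-yw$ be the vector field on $G$ that generates conjugation by $\exp(tw)$. Put $x=\exp(sv)$ in \eqref{eq:main} and differentiate at $s=0$. With $b=\frkR(y)$ we get
\[
(Rv)b-d\frkR_y(c_{Rv}(y))=d\frkR_y(c_{\lambda v}(y))+b\,R(\Ad_b^{-1}v).
\]
Let $y(t)$ be the conjugate of $y$ by $\exp t(Rv+\lambda v)$, and put $b(t)=\frkR(y(t))$. This curve is defined for all $t\in\mathbb R$, and by the last formula
\[
b^{-1}\dot b=\Ad_b^{-1}Rv-R(\Ad_b^{-1}v).
\]
Consider the curve $\gamma(t)=b(t)^{-1}\exp\big(t(v,Rv)\big)\,b(0)$ in $D$. We have $\gamma(0)=1$ and
\[
\dot\gamma\gamma^{-1}=-(0,b^{-1}\dot b)+(\Ad_b^{-1}v,\Ad_b^{-1}Rv)=\big(\Ad_b^{-1}v,R(\Ad_b^{-1}v)\big)\in\frkk.
\]
Hence $\gamma(t)\in j(K)$ for all $t$, and $\exp(v,Rv)\,\frkR(y)=b(1)\gamma(1)\in\frkR(G)j(K)$. Every element of $j(K)$ is a product of elements $\exp(v,Rv)$, so the claim follows.

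\emph{Step 2: the complement of the open orbit is stable under $\frkR(G)$.} Let $O=j(K)\cdot1=\delta(K)$ be the orbit of $1\in N$. It is open because $d\delta_1$ is invertible, so $Z=N\setminus O$ is closed. Let $b\in\frkR(G)$. Taking inverses in Step 1 gives $b^{-1}j(K)\subset j(K)G$. Since $G$ fixes $1\in N$, we obtain $b^{-1}\cdot O\subset O$. Equivalently, $b\cdot Z\subset Z$.

\emph{Step 3: $Z$ is empty.} The set $S=\{d\in D\mid d\cdot Z\subset Z\}$ is a closed submonoid of $D$. It contains $j(K)$ and, by Step 2, $\frkR(G)$. Therefore, for every $v\in\g$, it contains
\[
\exp(0,Rv)=\lim_{n\to\infty}\frkR\big(\exp(v/n)\big)^n,
\]
and then also
\[
\exp(v,0)=\lim_{n\to\infty}\Big(\exp\tfrac1n(v,Rv)\,\exp\tfrac1n(0,-Rv)\Big)^n.
\]
So $N\subset S$. The group $N$ acts transitively on itself and $1\notin Z$. Hence $Z=\emptyset$.
\end{proof}

The second proposition is the cutoff construction of \cite{BW}. We include a proof.

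\begin{pro}\label{pro:cutoff}
Let $G$ be connected and simply connected. There is a smooth map $\varphi:G\to\g$ that equals $\log$ near $1$ and satisfies $\varphi(gxg^{-1})=\Ad_g\varphi(x)$ for all $g,x\in G$.
\end{pro}

\begin{proof}
Let $\mathcal U$ be as in Theorem \ref{thm:exp}. Let $\mathcal C\subset\mathcal U$ be the closed set of all $v$ such that every eigenvalue of $\ad_v$ has modulus at most $1$. We first show that $\exp\mathcal C$ is closed in $G$.

Suppose that $v_n\in\mathcal C$ and $\exp v_n\to x$. Then $e^{\ad v_n}\to\Ad_x$, and the spectra of these operators lie in a fixed compact subset of $\mathbb C\setminus(-\infty,0]$. Applying the principal logarithm, we see that $\ad_{v_n}$ converges. Write $v_n=w_n+z_n$, with $z_n$ in the center $\mathfrak z$ of $\g$ and $w_n$ in a fixed complement of $\mathfrak z$. Then $w_n$ converges to some $w\in\mathcal C$, so $\exp z_n=\exp(-w_n)\exp v_n$ converges. The group $\exp\mathfrak z$ is the identity component of the center of $G$, hence closed. So the limit is $\exp z$ with $z\in\mathfrak z$, and $x=\exp(w+z)\in\exp\mathcal C$.

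By continuity of roots, there is a smooth function $\chi(v)$ of the coefficients of the characteristic polynomial of $\ad_v$ that equals $1$ near $v=0$ and vanishes outside $\mathcal C$. Put $\varphi(\exp v)=\chi(v)v$ for $v\in\mathcal U$, and $\varphi=0$ outside $\exp\mathcal C$. By Theorem \ref{thm:exp}, these formulas define smooth maps on two open sets covering $G$, and they agree on the intersection. The sets $\mathcal U$ and $\mathcal C$ and the function $\chi$ are $\Ad$-invariant, so $\varphi$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Clearly (i) implies (ii). A continuous operator fixing $1$ preserves the identity component, so (ii) implies (iii) by Proposition \ref{pro:necessary}.

Assume (iii), and let $G$ be connected and simply connected. The orbit map $\delta:K\to N$ is surjective and the stabilizer is discrete, so $\delta$ is a covering. Since $N$ is simply connected, $\delta$ is an analytic diffeomorphism. By Proposition \ref{pro:graph}, $T=\rho\circ\delta^{-1}$ is a relative Rota-Baxter operator, and $dT_1=R$. It remains to find a smooth map $\varphi$ as in Proposition \ref{pro:key} with $d\varphi_1=\id$.

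If $\lambda=0$, then $N=(\g,+)$, and Proposition \ref{pro:cutoff} provides $\varphi$. If $\lambda\neq0$, the isomorphism $\g_\lambda\to\g$, $v\mapsto\lambda v$, integrates to an isomorphism $\iota:N\to G$ that takes the action of $G$ to conjugation. Then $\varphi(x)=\iota^{-1}(x^\lambda)$ has the required properties. This proves (i).

Finally let $\lambda=0$. The vector field on $N=\g$ generated by $(u,Ru)$ takes at $v$ the value $u+[Ru,v]=(\id+r_v)u$. Here $r_v=-\ad_v\circ R$ is the right multiplication by $v$ in the pre-Lie algebra $u\rhd v=[Ru,v]$. So the orbit of $v$ is open if and only if $\id+r_v$ is invertible. Since $\g$ is connected, the action is transitive if and only if all orbits are open. By Theorem \ref{thm:Segal}, this is equivalent to (iv).
\end{proof}

\begin{rmk}
Let $\lambda\neq0$ and let $G$ be simply connected. If $R$ is transitive, then $T\circ\iota^{-1}$ is a solution of \eqref{eq:GLS} with tangent map $\lambda^{-1}R$. Conversely, if $\frkR_1$ is a smooth solution of \eqref{eq:GLS} with this tangent map, then $x\mapsto\frkR_1(x^\lambda)$ satisfies (i) by Proposition \ref{pro:key}. So $R$ is integrable in our sense exactly when $\lambda^{-1}R$ is integrable in the sense of \cite{GLS}.

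For $\lambda=0$ the operator in (i) depends on the choice of $\varphi$. Its germ is normalized, but we do not claim that \eqref{eq:norm} holds on all of $G$. If $\exp:\g\to G$ is a diffeomorphism, we can take $\varphi=\log$, and then \eqref{eq:norm} does hold everywhere.
\end{rmk}

\begin{cor}
Let $G$ be a connected Lie group and let $R$ be a Rota-Baxter operator of weight zero on its Lie algebra.
\begin{enumerate}[{\rm(i)}]
\item If $G$ is semisimple, then $R$ integrates to an analytic Rota-Baxter operator of weight zero on $G$ if and only if $\tr(\ad_v\circ R)=0$ for all $v$.
\item If $G$ is compact, then $R$ always integrates to an analytic Rota-Baxter operator of weight zero on $G$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\theta:G\to GL(V)$ be the adjoint representation in case (i), and a faithful representation in case (ii). Identify $\g$ with its image in $\mathrm{End}(V)$. By complete reducibility there is a $G$-equivariant projection $P:\mathrm{End}(V)\to\g$. The map $\varphi(x)=P(\theta(x)-1)$ is analytic and equivariant, with $\varphi(1)=0$ and $d\varphi_1=\id$. The construction of $T$ above did not use that $G$ is simply connected. So $T\circ\varphi$ integrates $R$ whenever $R$ is transitive. Together with Theorem \ref{thm:global}, this proves (i).

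In case (ii), $K$ acts on $\g$ by Euclidean isometries. The open orbit of $0$ therefore contains a ball of fixed radius about each of its points. Hence it is closed, and $R$ is transitive.
\end{proof}

\begin{ex}
Let $\g$ have the basis $h,e$ with $[h,e]=e$. The formulas
\[
R_1h=e,\quad R_1e=0\qquad\text{and}\qquad R_2h=0,\quad R_2e=h
\]
define two Rota-Baxter operators of weight zero. We have $\tr(\ad_v\circ R_1)=0$ for all $v$, whereas $\tr(\ad_e\circ R_2)=-1$. So $R_1$ integrates globally, and $R_2$ integrates only locally.
\end{ex}

\begin{ex}
Let $\g$ carry a nondegenerate invariant symmetric form, and let $\sum a_i\otimes b_i$ be a skew-symmetric solution of the classical Yang-Baxter equation. Then $Ru=\sum\langle a_i,u\rangle b_i$ has weight zero \cite{STS}, and $\tr(\ad_v\circ R)=\langle v,\sum[b_i,a_i]\rangle$. So $R$ integrates globally if and only if $\sum[a_i,b_i]=0$. In that case Theorem \ref{thm:YBE} gives a smooth involutive solution of the Yang-Baxter equation on the simply connected group.
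\end{ex}

\section{From filtered Rota-Baxter groups of integer weight to graded Lie rings}\label{sec:graded}

This last section gives a version of differentiation for discrete groups.

Write $(x,y)=xyx^{-1}y^{-1}$. A {\bf filtered group} is a group with a chain of subgroups $G=\huaF_1G\supset\huaF_2G\supset\cdots$ such that $(\huaF_mG,\huaF_nG)\subset\huaF_{m+n}G$. The commutator makes $\gr G=\bigoplus_n\huaF_nG/\huaF_{n+1}G$ a graded Lie ring \cite{Serre}.

\begin{defi}
A Rota-Baxter operator $\frkR$ of weight $\lambda$ on a filtered group is {\bf filtered} if, for all $n\geq1$, we have $\frkR(\huaF_nG)\subset\huaF_nG$ and
\begin{equation}\label{eq:filtered}
\frkR(xc)\equiv\frkR(x)\frkR(c)\pmod{\huaF_{n+1}G},\quad\forall x\in G,\ c\in\huaF_nG.
\end{equation}
\end{defi}

For a solution of \eqref{eq:GLS}, condition \eqref{eq:filtered} follows from the inclusions, because $\frkR(xc)=\frkR(x;c)$. So the definition includes the filtered Rota-Baxter groups of \cite{GKST}.

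\begin{thm}\label{thm:graded}
A filtered Rota-Baxter operator $\frkR$ of weight $\lambda$ induces a graded Rota-Baxter operator $\gr\frkR$ of weight $\lambda$ on the Lie ring $\gr G$.
\end{thm}

\begin{proof}
By \eqref{eq:filtered}, $\frkR$ induces a well-defined additive map on each $\huaF_nG/\huaF_{n+1}G$. Let $R=\gr\frkR$ be the direct sum of these maps.

Take $x\in\huaF_mG$ and $y\in\huaF_nG$, with classes $a$ and $b$. We compute in $G/\huaF_{m+n+1}G$. Its subgroup $\huaF_{m+n}G/\huaF_{m+n+1}G$ is central, and we write the elements of this subgroup in curly brackets. With $z=x^\lambda yx^{-\lambda}$ we have
\[
\frkR(x)^{-1}y\,\frkR(x)=y\,\{-[Ra,b]\},\qquad z=y\,\{\lambda[a,b]\},\qquad \frkR(z)^{-1}x\,\frkR(z)=x\,\{[a,Rb]\}.
\]
Applying \eqref{eq:filtered}, we obtain
\[
\frkR(x;y)=\frkR(x)\frkR(y)\,\{-R[Ra,b]\},\qquad \frkR(z;x)=\frkR(y)\frkR(x)\,\{\lambda R[a,b]+R[a,Rb]\}.
\]
These elements are equal by \eqref{eq:main}. Since $\frkR(x)\frkR(y)=\frkR(y)\frkR(x)\,\{[Ra,Rb]\}$, identity \eqref{eq:RB} follows.
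\end{proof}

\begin{cor}
Let $(\g,\huaF_\bullet\g,R)$ be a complete Rota-Baxter Lie algebra of weight $\lambda$. Then the operator $\frkR=R\circ\Omega$ on $(\g,*)$ is filtered, and the associated graded Rota-Baxter Lie ring is $(\gr\,\g,\gr R)$.
\end{cor}

\begin{proof}
Let $x\in\g$ and $c\in\huaF_n\g$. Then $x*c\equiv x+c$ modulo $\huaF_{n+1}\g$. By \eqref{eq:cong}, $\frkR(c)\equiv Rc$ and
\[
\frkR(x*c)\equiv\frkR(x)+Rc\equiv\frkR(x)*\frkR(c)\pmod{\huaF_{n+1}\g}.
\]
So $\frkR$ is filtered and induces $\gr R$. For $x\in\huaF_m\g$ and $y\in\huaF_n\g$ we have $(x,y)\equiv[x,y]$ modulo $\huaF_{m+n+1}\g$, so the brackets agree as well.
\end{proof}

\end{document}
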